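\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{The largest chromatic number of a graph without regular subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Janzer, Steiner and Sudakov asked how large the chromatic number of an $n$-vertex graph with no $k$-regular subgraph can be. For $k\ge4$ they proved a lower bound of order $\frac{\log\log n}{\log\log\log n}$, which they suspected to be tight. We show that the answer is $\Theta(\log\log n)$ for every fixed $k\ge3$. For the fractional chromatic number we show that the answer is $\Theta\big(\frac{k^2\log\log n}{\log\log\log n}\big)$, with absolute implied constants, for every $k\ge3$ and all $n\ge n_0(k)$. A single graph of large girth attains both orders of magnitude in $n$ for all $k\ge 3$ at once.
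\end{abstract}

\maketitle

\section{Introduction}

A graph of large chromatic number has a subgraph of large minimum degree, and it is natural to ask how much more structure can be demanded of such a subgraph. In 1992, Erd\H{o}s and Hajnal~\cite{erdos1992} asked whether large chromatic number forces several edge-disjoint cycles with a common vertex set. Janzer, Steiner and Sudakov~\cite{JSS} showed that it does not even force a $4$-regular subgraph, and they raised the corresponding quantitative question. Let $g_k(n)$ and $g_k^*(n)$ denote the largest chromatic number and the largest fractional chromatic number, respectively, of an $n$-vertex graph with no $k$-regular subgraph.

\begin{problem}[Janzer, Steiner and Sudakov 2024]\label{prob}
For fixed $k\ge3$, what is the order of magnitude of $g_k(n)$?
\end{problem}

The analogous question for the average degree is the Erd\H{o}s--Sauer problem. Its answer is $\Theta(\log\log n)$, by a bipartite construction of Pyber, R\"odl and Szemer\'edi~\cite{PRS} and an upper bound of O.~Janzer and Sudakov~\cite{JS}. In particular, $g_k(n)=O(\log\log n)$. Using a multipartite version of that construction, the authors of~\cite{JSS} proved that $g_k(n)\ge g_k^*(n)=\Omega\big(\frac{\log\log n}{\log\log\log n}\big)$ for $k\ge4$. They suspected that this is the true order of $g_k(n)$ for every $k\ge3$. They also proved a matching upper bound on $g_k^*(n)$ under a conjecture of Harris, which was subsequently confirmed by Martinsson~\cite{Mar}.

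The graphs of~\cite{JSS} recently became the basis of the negative solution, by Kohlmeyer and Kruer, of the Erd\H{o}s--Hajnal problem on subgraphs of large girth and large chromatic number; see the account by Nguyen and Walczak~\cite{NW}. In sharpening that solution, Nguyen and Walczak~\cite[Theorem~2.1]{NW} constructed, for all $q$ and $\Delta$, an $O(q^2\log q)$-degenerate graph with fractional chromatic number greater than $q$ whose subgraphs of maximum degree at most $\Delta$ are all $2$-degenerate. It follows that $g_3^*(n)$ is unbounded, although their theorem does not specify a rate.

Our main result solves Problem~\ref{prob} for every $k\ge3$ and disproves the suspected answer.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that, for every sufficiently large $n$, some $n$-vertex graph $G$ has no $k$-regular subgraph for any $k\ge3$ and satisfies
\[
\chi(G)\ge c\log\log n\qquad\text{and}\qquad\chi_f(G)\ge c\,\frac{\log\log n}{\log\log\log n}.
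\]
\end{theorem}

By the upper bounds just mentioned, both estimates are best possible up to the value of $c$. Thus, for every fixed $k\ge3$,
\[
g_k(n)=\Theta(\log\log n)\qquad\text{and}\qquad g_k^*(n)=\Theta\left(\frac{\log\log n}{\log\log\log n}\right).
\]
We derive Theorem~\ref{thm:main} from the following stronger statement.

\begin{theorem}\label{thm:strong}
Let $d$ be a sufficiently large integer. For all integers $g,\Delta\ge3$ there is a $d$-degenerate graph $G$ of girth at least $g$, with at most $\Delta^{g\cdot10^{8d}}$ vertices, such that
\begin{enumerate}[(i)]
\item every subgraph of $G$ with maximum degree at most $\Delta$ is $2$-degenerate;
\item $\chi(G)=d+1$;
\item $\chi_f(G)\ge\frac{d}{10\log d}$.
\end{enumerate}
\end{theorem}

In particular, the degeneracy in the theorem of Nguyen and Walczak can be lowered from $O(q^2\log q)$ to $O(q\log q)$. No $d$-degenerate graph has larger chromatic number than in (ii), and for triangle-free graphs (iii) is tight up to a constant factor by~\cite{Mar}. By~\cite{JS}, the number of vertices has to be doubly exponential in $d$. Without requirement (i) and the bound on the order, $d$-degenerate graphs of large girth satisfying (ii) were found by Kostochka and Ne\v{s}et\v{r}il~\cite{KN}, and ones satisfying (iii) with the sharp constant by Allen, Dhawan and Noel~\cite{ADN}.

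As in~\cite{PRS,JSS}, our graph consists of levels of rapidly decreasing sizes, and a vertex picks at most one random neighbour in each later level. A counting argument in this model rules out $4$-regular subgraphs but just fails for cubic ones. To exclude these, we split each level into blocks of many different sizes. We then require that when two adjacent vertices both have a neighbour in some later level, these neighbours lie in blocks of sufficiently different sizes. To bound the chromatic number we force new colours one at a time, in the spirit of Zykov's construction~\cite{Zyk}. The size requirement delays this process, and we show that the delays cost only a constant factor.

The dependence on $k$ in the Erd\H{o}s--Sauer problem was determined by Chakraborti, O.~Janzer, Methuku and Montgomery~\cite{CJMM}. In Section~\ref{sec:k} we determine it for $g_k^*(n)$. For $g_k(n)$ our bounds are a factor of order $k$ apart, and we leave this finer question open.

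\begin{theorem}\label{thm:k}
There are absolute constants $c,K>0$ such that for every $k\ge3$ and every $n\ge n_0(k)$,
\[
ck^2\frac{\log\log n}{\log\log\log n}\le g_k^*(n)\le Kk^2\frac{\log\log n}{\log\log\log n}
\qquad\text{and}\qquad
ck\log\log n\le g_k(n)\le Kk^2\log\log n.
\]
\end{theorem}

\textbf{Notation and Preliminaries.} Logarithms are natural unless a base is shown, and $x^-=\max\{-x,0\}$. We write $e(F)$ for the number of edges of a graph $F$ and $\deg_F(u)$ for the degree of $u$ in $F$. A graph is \emph{$d$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $d$; such a graph is $(d+1)$-colourable. We use the dual description of the fractional chromatic number: $\chi_f(G)$ is the maximum, over nonzero weightings $\omega\colon V(G)\to\mathbb{R}_{\ge0}$, of $\omega(V(G))$ divided by the largest weight of an independent set.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:strong}}\label{sec:proof}

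We begin with a general random model, which will be used again in Section~\ref{sec:k}. Let $H,D,N$ be positive integers such that $D$ exceeds a suitable absolute constant, $D\ge100H$, and $D^{H+1}$ divides $N$. Fix a set $\mathcal H\subseteq\{1,\dots,H\}$ of \emph{heights} and disjoint \emph{blocks} $B_h$, $h\in\mathcal H$, with
\[
|B_h|=ND^{-h}.
\]
Write $h(u)=h$ for $u\in B_h$, and let $B_{>h}$ be the union of the blocks of height greater than $h$. There are at most $N$ vertices in total, and $|B_h|\ge D$ and $|B_{>h}|\le2|B_h|/D$ for all $h\in\mathcal H$.

Each vertex $u$ is given a deterministic \emph{plan} $P(u)\subseteq\{b\in\mathcal H:b>h(u)\}$. For every $b\in P(u)$, the vertex $u$ chooses a uniformly random vertex of $B_b$ and is joined to it, all choices being independent. We call the resulting graph $G^*$. Distinct edges either come from different choices or exclude each other. Hence every set $E$ of pairs of vertices satisfies
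\begin{equation}\label{eq:prob}
\Pr[E\subseteq E(G^*)]\le\prod_{uv\in E}\frac1{\min\{|B_{h(u)}|,|B_{h(v)}|\}}.
\end{equation}

If $uv$ is an edge and $h(u)<h(v)$, we call $v$ a \emph{parent} of $u$ and $h(v)-h(u)$ the \emph{length} of $uv$. Given a subgraph $F$ of $G^*$, let $\ell(F)$ be the total length of its edges. For $u\in V(F)$, let $\hat u$ be the highest parent of $u$ in $F$, with $\hat u=u$ if $u$ has no parent in $F$, and put $\lambda(u)=h(\hat u)-h(u)$. All our statements about subgraphs of small maximum degree come from the following inequality.

\begin{lemma}\label{lem:ineq}
With probability at least $0.9$, for every subgraph $F$ of $G^*$ with minimum degree at least $3$ and maximum degree at most $\sqrt{D/8}$ there is a real number $\tau$ such that
\begin{equation}\label{eq:key}
\sum_{u\in V(F)}(\deg_F(u)-2)\big(\lambda(u)+|\tau-h(\hat u)|\big)\le\ell(F)+3e(F).
\end{equation}
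\end{lemma}

\begin{proof}
For an integer $s\ge1$, put $w_s(u)=\log_D(|B_{h(u)}|/s)$.

\begin{claim}\label{claim:count}
With probability at least $0.9$, for every $s\ge1$, every $s$-vertex subgraph $F$ of $G^*$ satisfies
\[
\sum_{uv\in E(F)}\min\{w_s(u),w_s(v)\}\le s+\sum_{u\in V(F)}w_s(u).
\]
\end{claim}

\begin{proof}
Whether $F$ violates this inequality depends only on its isomorphism type and on the heights of its vertices. Fix a violating graph with vertex set $\{1,\dots,s\}$, with $m$ edges and with prescribed heights. By~\eqref{eq:prob}, the expected number of its height-preserving embeddings into $G^*$ is at most
\[
\prod_u sD^{w_s(u)}\prod_{uv}\big(sD^{\min\{w_s(u),w_s(v)\}}\big)^{-1}\le s^{s-m}D^{-s}.
\]
There are at most $H^s$ ways to prescribe the heights, and each violating subgraph has $s!$ labellings. The expected number of violating subgraphs on $s$ vertices is therefore at most
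\[
\frac{H^s}{s!}\sum_{m\ge0}\binom{\binom s2}{m}s^{s-m}D^{-s}
\le\left(\frac{eH}{D}\right)^s\left(1+\frac1s\right)^{s^2/2}
\le\left(\frac{e^{3/2}H}{D}\right)^s\le20^{-s}.
\]
The sum over $s\ge1$ is less than $0.1$.
\end{proof}

Assume that the conclusion of the claim holds, and let $F$ be as in the lemma, with $s$ vertices. Set $\tau=1+\log_D(N/s)$ and $z(u)=\tau-h(u)=w_s(u)+1$. The claim gives $\sum_{uv}\min\{z(u),z(v)\}\le e(F)+\sum_uz(u)$. Since $2\min\{z(u),z(v)\}=z(u)+z(v)-|h(u)-h(v)|$, this is the same as
\begin{equation}\label{eq:z}
\sum_{u\in V(F)}(\deg_F(u)-2)z(u)\le\ell(F)+2e(F).
\end{equation}
For each integer $t\ge1$ at most one height $h$ satisfies $t-1<h-\tau\le t$, and for this height $|B_h|=sD^{\tau-h-1}<sD^{-t}$. Consequently
\[
\sum_{v\in V(F)}z(v)^-\le s\sum_{t\ge1}tD^{-t}\le\frac{2s}{D}.
\]
Let $\Delta_0=\sqrt{D/8}$. Each vertex equals $\hat u$ for at most $\Delta_0+1\le2\Delta_0$ vertices $u$, so
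\[
\sum_{u\in V(F)}(\deg_F(u)-2)\cdot2z(\hat u)^-\le2\Delta_0\cdot2\Delta_0\cdot\frac{2s}{D}=s\le e(F).
\]
Adding this to~\eqref{eq:z} proves~\eqref{eq:key}, because $z(u)+2z(\hat u)^-=\lambda(u)+|z(\hat u)|$.
\end{proof}

Call a random set $X\subseteq B_h$ \emph{local} if, for every $u\in B_h$, the event $u\in X$ is determined by the choices made by $u$. As in~\cite{JSS}, the rapid decay of the block sizes allows a union bound over all subsets of $B_{>h}$.

\begin{lemma}\label{lem:conc}
Suppose that for each $h\in\mathcal H$ we are given at most $D\cdot2^{|B_{>h}|}$ local subsets of $B_h$. With probability at least $0.9$, every given set $X\subseteq B_h$, for every $h$, satisfies $\big||X|-\E|X|\big|\le D^{-1/3}|B_h|$.
\end{lemma}

\begin{proof}
By Hoeffding's inequality, a single set fails with probability at most $2\exp(-2D^{-2/3}|B_h|)$. Since $|B_{>h}|\le2|B_h|/D\le D^{-2/3}|B_h|$ and $|B_h|\ge D$, the failure probability for a given height is at most $2D\exp(-D^{1/3})$. There are at most $D$ heights, and $D$ is large.
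\end{proof}

We now construct the graph for Theorem~\ref{thm:strong}. Set
\[
M=100,\qquad C=3d,\qquad H=2M^C,\qquad D=\Delta^{4^C}.
\]
For $1\le i\le C$ let $L_i=\{M^i,M^i+1,\dots,2M^i-1\}$, and let $\mathcal H=L_1\cup\dots\cup L_C$. We say that the heights in $L_i$ and the vertices in $V_i=\bigcup_{h\in L_i}B_h$ have \emph{level} $i$. Let $\mathcal P_j$ be the family of all subsets of $L_{j+1}\cup\dots\cup L_C$ that have at most $d$ elements and contain at most one height of each level. Then $|\mathcal P_j|\le H^C$, and $H^{C^2}\le D$ because $d$ is large. Put
\[
N=D^{2gH}\prod_{j=1}^C|\mathcal P_j|\le D^{3gH}\le\Delta^{g\cdot10^{8d}}.
\]
In every block of level $j$, assign each plan in $\mathcal P_j$ to the same number of vertices. This defines $G^*$.

Let $p$ be a parent of $u$ in $G^*$. The edge $up$ is \emph{blocked} if $u$ has a parent $v$ in $G^*$, of some level $r$ smaller than the level of $p$, such that
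\[
|h(p)-b|<8M^r\qquad\text{for some }b\in P(v).
\]
Such a height $b$ must have the same level as $p$, since heights of two distinct levels above $r$ differ by more than $8M^r$. Let $G_0$ be obtained from $G^*$ by deleting all blocked edges. As plans are deterministic, the parents of $u$ in $G_0$ are determined by the choices made by $u$. Hence, for $h\in L_j$, $P\in\mathcal P_j$ and $J\subseteq B_{>h}$, the following sets are local:
\begin{align*}
X(h,P,J)&=\{u\in B_h: P(u)=P\text{ and all parents of $u$ in $G^*$ lie in }J\},\\
Y(h,J)&=\{u\in B_h: u\text{ has no neighbour in $J$ in the graph }G_0\}.
\end{align*}

By~\eqref{eq:prob}, the expected number of cycles of length less than $g$ in $G^*$ is at most $\sum_{t<g}N^t(D^H/N)^t\le D^{gH}$. We may therefore fix an outcome in which there are at most $10D^{gH}$ such cycles, the conclusion of Lemma~\ref{lem:ineq} holds, and the conclusion of Lemma~\ref{lem:conc} holds for all the sets $X(h,P,J)$ and $Y(h,J)$. Let $Z$ be obtained by picking one vertex from each of these cycles. Since $|B_h|\ge D^{(2g-1)H}$, we have
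\begin{equation}\label{eq:Z}
|Z|\le D^{-1/3}|B_h|\qquad\text{for all }h\in\mathcal H.
\end{equation}
Our graph is $G=G_0-Z$. It has girth at least $g$ and at most $N$ vertices. It is $d$-degenerate because every vertex has at most $d$ parents. The next three lemmas establish (i)--(iii).

\begin{lemma}\label{lem:deg}
Every subgraph of $G$ with maximum degree at most $\Delta$ is $2$-degenerate.
\end{lemma}

\begin{proof}
Otherwise $G$ has a subgraph $F$ with minimum degree at least $3$ and maximum degree at most $\Delta\le\sqrt{D/8}$. Take $\tau$ as in Lemma~\ref{lem:ineq}, and write $y(u)=|\tau-h(\hat u)|$. Call an edge of $F$ a \emph{side edge} if it is not of the form $u\hat u$, and let $S$ be the total length of the side edges. Then $\ell(F)=S+\sum_u\lambda(u)$. Since $\deg_F(u)-2\ge\deg_F(u)/3\ge1$, inequality~\eqref{eq:key} yields
\begin{equation}\label{eq:side}
\sum_{u\in V(F)}\deg_F(u)\,y(u)\le3S+9e(F).
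\end{equation}

Consider a side edge $uv$, where $v$ is a parent of $u$ and has level $r$. Its length is less than $2M^r$, and $\hat u$ is a parent of $u$ of level greater than $r$. If $\hat v=v$, then $h(\hat u)-h(\hat v)\ge M^{r+1}-2M^r\ge8M^r$. If $\hat v\ne v$, then $h(\hat v)\in P(v)$, and $|h(\hat u)-h(\hat v)|\ge8M^r$ because $u\hat u$ is not blocked. In both cases
\[
4\big(h(v)-h(u)\big)\le|h(\hat u)-h(\hat v)|\le y(u)+y(v).
\]
Summing over the side edges and using~\eqref{eq:side}, we get $4S\le3S+9e(F)$, that is, $S\le9e(F)$. However, there are at least $e(F)-|V(F)|\ge e(F)/3$ side edges, and each has length at least $M^2-2M>27$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:chi}
$\chi(G)=d+1$.
\end{lemma}

\begin{proof}
Since $G$ is $d$-degenerate, it suffices to derive a contradiction from a proper colouring of $G$ with $d$ colours. Put $R=3dH^C$ and $\delta_j=R^{-2^{C-j}}$ for $1\le j\le C$. Then $\prod_{i>j}\delta_i=R\delta_j$. As $\log R=O(C^2)$ and $\log D\ge4^C$, we also have $D^{-1/3}\le\delta_j$ for every $j$.

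We perform steps $j=C,C-1,\dots,1$, in this order. Step $j$ will produce a plan $P_j\in\mathcal P_j$ and, for every $h\in L_j$, a monochromatic set $A_h\subseteq B_h\setminus Z$ of at least $\delta_j|B_h|$ vertices, all with plan $P_j$. We refer to the colour of $A_h$ as the \emph{colour of the height} $h$. During the process some levels are matched to distinct colours. Matched levels and colours are called \emph{active}, and a matched pair stays matched until the end. Initially nothing is active. Step $j$ has three parts.

\emph{Activation.} As long as there are an inactive level $i>j$ and an inactive colour $\alpha$ such that at least $20M^j$ heights in $L_i$ have colour $\alpha$, match one such pair.

\emph{Choice of the plan.} For each active level $i$, choose a height $b_{j,i}\in L_i$ whose colour is the one matched to $i$, subject to
\begin{equation}\label{eq:far}
|b_{j,i}-b_{r,i}|\ge8M^r\qquad\text{for every $r>j$ for which $b_{r,i}$ is defined.}
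\end{equation}
This is possible. Indeed, if $i$ was activated in step $j_0\ge j$, then there are at least $20M^{j_0}$ heights of the required colour, while~\eqref{eq:far} excludes at most $\sum_{r\le j_0}16M^r<20M^{j_0}$ of them. Let $P_j$ be the set of the chosen heights. At most $d$ levels are active, so $P_j\in\mathcal P_j$.

\emph{Choice of the sets.} Let $J=\bigcup_{b\in P_j}A_b$. For $h\in L_j$, Lemma~\ref{lem:conc} and~\eqref{eq:Z} give
\[
\frac{|X(h,P_j,J)\setminus Z|}{|B_h|}\ge\frac1{|\mathcal P_j|}\prod_{b\in P_j}\frac{|A_b|}{|B_b|}-2D^{-1/3}\ge\frac{R\delta_j}{H^C}-2\delta_j\ge d\delta_j.
\]
We take $A_h$ to be a largest colour class of $X(h,P_j,J)\setminus Z$. This completes step $j$.

Let $u\in A_h$ with $h\in L_j$. For each level $r$ that is active in step $j$, the parent of $u$ in level $r$ lies in $A_{b_{j,r}}$ and thus has plan $P_r$. By~\eqref{eq:far}, no edge from $u$ to one of its parents is blocked. So $u$ is adjacent in $G$ to a vertex of every active colour, and we conclude that
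\begin{equation}\label{eq:new}
\text{no height in $L_j$ has a colour that is active at the end of step $j$.}
\end{equation}

It remains to count the levels. Let $U$ be the set of levels that never become active, so that $|U|\ge C-d=2d$. Let $\mu_i(\alpha)$ be the proportion of the $M^i$ heights in $L_i$ that have colour $\alpha$. Fix a colour $\alpha$, and let $a$ be the step in which it is activated, with $a=0$ if there is no such step. If $i\le a$, then $\mu_i(\alpha)=0$ by~\eqref{eq:new}. If $i=a+1$, we use the bound $\mu_i(\alpha)\le1$. If $i\ge a+2$ and $i\in U$, then both $i$ and $\alpha$ are still inactive at the end of step $a+1$, so $\mu_i(\alpha)<20M^{a+1-i}$. It follows that
\[
\sum_{i\in U}\mu_i(\alpha)\le1+\frac{20}{M-1}<2.
\]
Summing over the $d$ colours gives $|U|<2d$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:frac}
$\chi_f(G)\ge\frac{d}{10\log d}$.
\end{lemma}

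\begin{proof}
We use only the levels $2d+1,\dots,3d$. Give a vertex $v$ of level $i>2d$ the weight
\[
\omega(v)=\frac1{(M^i+1)|B_{h(v)}|},
\]
and give all other vertices weight $0$. Each of these $d$ levels has total weight between $0.99$ and $1$, so $\omega(V(G))\ge d/2$ by~\eqref{eq:Z}.

\begin{claim}\label{claim:miss}
Let $j>2d$ and $h\in L_j$. For every fixed set $J\subseteq V_{j+1}\cup\dots\cup V_C$ we have $\E|Y(h,J)|\le e^{-\omega(J)/4}|B_h|$.
\end{claim}

\begin{proof}
Let $u$ be a uniformly random vertex of $B_h$, independent of the random graph $G^*$. For $i>j$, let $v_i$ be the parent of $u$ in $G^*$ of level $i$, with $v_i=*$ if there is none. In levels above $2d$, the restriction that plans have at most $d$ elements is vacuous. So the plan of a uniformly random vertex in a block of such a level picks independently, in each higher level $i$, one of the $M^i$ heights or nothing, with all $M^i+1$ options equally likely. In particular, $v_{j+1},\dots,v_C$ are independent, and $\Pr[v_i=v]=\omega(v)$ for $v\in V_i$.

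For $j<r<i$, let $\beta_{r,i}$ be the total weight of those $p\in J\cap V_i$ for which $h(p)$ is at distance less than $8M^r$ from an element of $P(v_r)$. Put $\beta_{r,i}=0$ if $v_r=*$. These vertices $p$ lie in at most $16M^r$ blocks, so $\beta_{r,i}\le16M^{r-i}$. Conditionally on its height, $v_r$ is uniform in its block, so each $p$ is counted with probability at most $16M^{r-i}$. Thus $\E\beta_{r,i}\le16M^{r-i}\omega(J\cap V_i)$.

The variables $\xi_r=\sum_{i>r}\beta_{r,i}$ are independent, as $\xi_r$ is a function of $v_r$. They lie in $[0,1]$, and their sum $\xi$ satisfies $\E\xi\le\frac{16}{99}\omega(J)$. Using $e^x\le1+2x$ on $[0,1]$, we obtain
\begin{equation}\label{eq:xi}
\E e^{\xi}\le\prod_r(1+2\E\xi_r)\le e^{2\E\xi}\le e^{\omega(J)/2}.
\end{equation}

Now reveal $v_{j+1},v_{j+2},\dots$ in order. Given the earlier choices, the probability that $v_i\in J$ and $uv_i$ is not blocked is at least
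\[
\pi_i=\omega(J\cap V_i)-\sum_{j<r<i}\beta_{r,i},
\]
and $\pi_i$ is determined by the earlier choices. Let $\mathcal E$ be the event that this happens for no $i$, which is the event $u\in Y(h,J)$. We have $(1-x)e^x\le1$ for all real $x$, and $\sum_i\pi_i=\omega(J)-\xi$. Taking conditional expectations one level at a time therefore gives $\E[\mathbf 1_{\mathcal E}\,e^{\omega(J)-\xi}]\le1$. By the Cauchy--Schwarz inequality and~\eqref{eq:xi},
\[
\Pr[\mathcal E]^2\le\E\big[\mathbf 1_{\mathcal E}\,e^{\omega(J)-\xi}\big]\cdot\E\big[e^{\xi-\omega(J)}\big]\le e^{-\omega(J)/2}.\qedhere
\]
\end{proof}

Let $I$ be an independent set of $G$ with $\omega(I)\ge4\log d$. Choose the largest $i$ for which $J=I\cap(V_i\cup\dots\cup V_C)$ has weight at least $4\log d$. Then $\omega(J)\le4\log d+1$. If $2d<j<i$ and $h\in L_j$, then $I\cap B_h\subseteq Y(h,J)$. So Claim~\ref{claim:miss} and Lemma~\ref{lem:conc} show that
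\[
|I\cap B_h|\le\left(\frac1d+D^{-1/3}\right)|B_h|\le\frac2d|B_h|.
\]
Each such level $j$ thus contributes at most $2/d$ to $\omega(I)$. Hence every independent set has weight at most $4\log d+3\le5\log d$, and the lemma follows.
\end{proof}

This proves Theorem~\ref{thm:strong}. To deduce Theorem~\ref{thm:main}, apply it with
\[
d=\left\lfloor\tfrac1{60}\log\log n\right\rfloor,\qquad g=\left\lfloor(\log n)^{1/3}\right\rfloor,\qquad\Delta=\left\lfloor\exp\big((\log n)^{1/3}\big)\right\rfloor.
\]
Since $10^{8d}\le(\log n)^{1/3}$, the graph has at most $n$ vertices, and we add isolated vertices to reach exactly $n$. It has no $k$-regular subgraph with $3\le k\le\Delta$ by (i), and none with $k>\Delta\ge d$ because it is $d$-degenerate. The required bounds on $\chi$ and $\chi_f$ follow from (ii) and (iii).

\section{Dependence on the degree of the forbidden subgraph}\label{sec:k}

In this section we prove Theorem~\ref{thm:k}. Throughout, $k$ is fixed and $n$ is sufficiently large in terms of $k$. The upper bounds rest on the following two results.

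\begin{theorem}[\cite{CJMM}]\label{thm:CJMM}
There is an absolute constant $K_0\ge1$ such that, for all $k,n\ge3$, every $n$-vertex graph with average degree at least $K_0k^2\log\log n$ has a $k$-regular subgraph.
\end{theorem}

\begin{theorem}[\cite{Mar}]\label{thm:Mar}
Every triangle-free $d$-degenerate graph has fractional chromatic number at most $(4+o(1))\frac d{\log d}$, as $d\to\infty$.
\end{theorem}

The next proof is the subsampling argument of~\cite[Proposition~3.2]{JSS}. We include it to keep track of $k$.

\begin{proposition}\label{prop:upper}
Let $d=\lceil K_0k^2\log\log n\rceil$. Then $g_k(n)\le d+1$ and $g_k^*(n)=O(d/\log d)$, with an absolute implied constant.
\end{proposition}

\begin{proof}
Let $G$ have $n$ vertices and no $k$-regular subgraph. By Theorem~\ref{thm:CJMM} it is $d$-degenerate, which gives the first bound. Order its vertices so that each has at most $d$ earlier neighbours, and mark every vertex independently with probability $p=d^{-3/4}$. Keep a marked vertex if its marked earlier neighbours form an independent set of size at most $4d^{1/4}$.

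By Theorem~\ref{thm:CJMM}, the earlier neighbours of a vertex span at most $K_0k^2d\log\log d\le p^{-2}/4$ edges. Two applications of Markov's inequality now show that each vertex is kept with probability at least $p/2$. So, for any weighting, there is an outcome in which the kept vertices carry at least a $p/2$ fraction of the total weight. They induce a triangle-free $\lfloor4d^{1/4}\rfloor$-degenerate graph. By Theorem~\ref{thm:Mar}, this graph has an independent set carrying an $\Omega(p\,d^{-1/4}\log d)=\Omega(d^{-1}\log d)$ fraction of the total weight.
\end{proof}

For the lower bounds we may assume that $k\ge24$, since smaller $k$ are covered by Theorem~\ref{thm:main}. We use the model of Section~\ref{sec:proof} with heights $h_1<\dots<h_C=H$, to be specified below, and with
\[
D=\left\lceil\exp\big((\log n)^{1/3}\big)\right\rceil,\qquad N=D^{H+1}.
\]
The plan of each vertex consists of all greater heights, and no edges are deleted. Thus $G^*$ is the graph of~\cite{JSS} with different part sizes. In both applications $H\le\sqrt{\log n}$, so $D\ge100H$ and $kN\le n$. We fix an outcome satisfying Lemmas~\ref{lem:ineq} and~\ref{lem:conc}. The latter is applied, for every $h$ and every $J\subseteq B_{>h}$, to the set of vertices of $B_h$ with all parents in $J$ and to the set of those with no parent in $J$. At the end, isolated vertices are added to reach order $n$.

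\begin{lemma}\label{lem:ratio}
Let $r\ge3$ and $\gamma>0$. Suppose that $h_{i+1}\ge(1+\gamma)h_i$ and $h_{i+1}-h_i>6r$ for all $i<C$. If $G^*$ has a subgraph $F$ with minimum degree at least $r$ and maximum degree $\Delta\le\sqrt{D/8}$, then
\[
\sum_{a=0}^{\Delta-1}(1+\gamma)^{-a}>r-\frac52.
\]
\end{lemma}

\begin{proof}
Suppose not, and put $\Lambda=\sum_{u\in V(F)}\lambda(u)$. List the parents of $u$ in $F$ as $v_0,v_1,\dots$ in decreasing order of height. Then $h(v_a)\le(1+\gamma)^{-a}h(v_0)$, so the edge $uv_a$ has length at most $(1+\gamma)^{-a}\lambda(u)$. Hence $\ell(F)\le(r-\frac52)\Lambda$. On the other hand, \eqref{eq:key} gives $(r-2)\Lambda\le\ell(F)+3e(F)$. Therefore $\Lambda\le6e(F)$ and $\ell(F)\le6r\,e(F)$. This is impossible, as every edge has length greater than $6r$.
\end{proof}

The factor $k^2$ is gained by placing the part sizes closer together, as is done for the average degree in~\cite{CJMM}.

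\begin{proposition}\label{prop:fraclower}
For $k\ge24$ we have $g_k^*(n)\ge\frac{k^2}{200}\cdot\frac{\log\log n}{\log\log\log n}$.
\end{proposition}

\begin{proof}
Let $\gamma=24/k^2$ and $C=\lfloor\frac{k^2}{100}\log\log n\rfloor$. Define $h_1=k^3$ and $h_{i+1}=\lceil(1+\gamma)h_i\rceil$. Then $h_{i+1}-h_i\ge24k$ and $H\le k^3e^{2\gamma C}\le k^3(\log n)^{0.48}$. For $0\le a<k$ we have $a\gamma\le1$, and so $(1+\gamma)^{-a}\le(1+a\gamma)^{-1}\le1-a\gamma/2$. Consequently
\[
\sum_{a=0}^{k-1}(1+\gamma)^{-a}\le k-\frac{\gamma k(k-1)}4\le k-3.
\]
By Lemma~\ref{lem:ratio} with $r=\Delta=k$, the graph $G^*$ has no $k$-regular subgraph.

Give each vertex of $B_h$ the weight $1/|B_h|$, so that the total weight is $C$. For a fixed $J\subseteq B_{>h}$, a vertex of $B_h$ has no parent in $J$ with probability at most $e^{-\omega(J)}$. Thus, whenever $\omega(J)\ge\log C$, the proportion of such vertices in $B_h$ is at most $1/C+D^{-1/3}\le2/C$. As at the end of the proof of Lemma~\ref{lem:frac}, it follows that every independent set has weight at most $\log C+3$. So $\chi_f(G^*)\ge C/(\log C+3)$, which is enough because $\log C=(1+o(1))\log\log\log n$.
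\end{proof}

\begin{proposition}\label{prop:chilower}
For $k\ge24$ we have $g_k(n)\ge\lfloor\frac k4\rfloor\lfloor\frac1{20}\log\log n\rfloor$.
\end{proposition}

\begin{proof}
Let $m=\lfloor k/4\rfloor$, $C=\lfloor\frac1{20}\log\log n\rfloor$ and $h_i=100^i$. Form $G'$ from $G^*$ by replacing each vertex with a clique of size $m$ and each edge with a complete bipartite graph.

Suppose that $G'$ has a $k$-regular subgraph $F'$. Contracting the cliques turns $F'$ into a subgraph $F$ of $G^*$ with maximum degree at most $km$. By Lemma~\ref{lem:ratio} with $r=4$ and $\gamma=99$, some vertex of $F$ has degree at most $3$. A vertex of $F'$ in the corresponding clique has degree at most $3m+(m-1)<k$, a contradiction.

Now suppose that $G'$ has a proper colouring with $q<mC$ colours. It assigns a set of $m$ colours to each vertex of $G^*$, and adjacent vertices get disjoint sets. Put $R=2q^m$ and $\delta_j=R^{-2^{C-j}}$, and note that $D^{-1/3}\le\delta_j$ for all $j$. For $j=C,\dots,1$ we choose a set $A_j\subseteq B_{h_j}$ of at least $\delta_j|B_{h_j}|$ vertices that share the same colour set and have all their parents in $\bigcup_{i>j}A_i$. This is possible because there are at most $q^m$ colour sets, while the proportion of vertices of $B_{h_j}$ with all parents in $\bigcup_{i>j}A_i$ is at least
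\[
\prod_{i>j}\delta_i-D^{-1/3}\ge(R-1)\delta_j\ge q^m\delta_j.
\]
The colour sets of $A_1,\dots,A_C$ are pairwise disjoint, so $q\ge mC$, a contradiction.
\end{proof}

Propositions~\ref{prop:upper}, \ref{prop:fraclower} and~\ref{prop:chilower} together prove Theorem~\ref{thm:k}.

\textbf{Remark.} The last paragraph of the preceding proof, with $m=1$, also applies to the original graph of~\cite{JSS}. That graph has $C=\frac1{10}\log\log n$ parts, and consecutive part sizes differ by a factor of at least $e^{\sqrt{\log n}}$. With high probability its chromatic number is therefore exactly $C$. This corrects the remark closing Section~2 of the October 2024 version of~\cite{JSS}, which gives the order $\frac{\log\log n}{\log\log\log n}$. The theorems of that paper are unaffected.

\end{document}
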